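# A hidden maximum principle and bistable fronts for reaction–diffusion equations with negative memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negative delayed feedback destroys the usual comparison principle. We show that in space dimensions one and two, the heat equation with an arbitrary negative memory term nevertheless has a positive fundamental solution exactly when the equation without diffusion has one. This fails in dimension three. We deduce existence, uniqueness and global exponential stability of bistable fronts for non-monotone memory and delay equations, under an explicit condition that is sharp for monotone fronts. This gives a global convergence theorem for the FitzHugh–Nagumo system with no small parameter. By a second method, we find exactly when that system has a front for every bistable nonlinearity.

## 1. Introduction and results

For a finite measure $\nu$ on $[0,\infty)$, write
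$$(\nu*u)(t,x)=\int u(t-\tau,x)\,\nu(d\tau),\qquad \hat\nu(\lambda)=\int e^{-\lambda\tau}\nu(d\tau).$$
We study
$$u_t=u_{xx}+F(\nu_1*u,\dots,\nu_n*u),\qquad x\in\mathbb R,\tag{1}$$
where $F\in C^1(\mathbb R^n)$ and the $\nu_j$ are probability measures. Put $f(u)=F(u,\dots,u)$. We call $f$ *bistable* on an interval if it has exactly three zeros $u_-<u_m<u_+$ there, all interior, and $f'(u_\pm)<0$.

A *solution* is a bounded Borel function on $\mathbb R^2$ that solves (1) in the mild sense for $t>0$. Its restriction to $t\le0$, the *history*, is arbitrary. A *front* is a classical solution $U(x-ct)$ with $U(\pm\infty)=u_\pm$.

Equation (1) includes discrete delays and the linear memory equation
$$u_t=u_{xx}+\Phi(u)+\mu*u\tag{2}$$
for any finite signed measure $\mu$. The choice $\mu=-\beta\varepsilon e^{-\varepsilon\tau}d\tau$, with $\varepsilon>0$, gives the FitzHugh–Nagumo system
$$u_t=u_{xx}+\Phi(u)-\beta v,\qquad v_t=\varepsilon(u-v).\tag{3}$$
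Here $f(u)=\Phi(u)-\beta u$, and the history is $v(0,x)$ for $t<0$.

### Previous results

**Positive feedback.** Without memory, Fife and McLeod [FM] proved that the front is unique and attracts all front-like solutions exponentially. This theory extends to feedback that increases with the past values [Sc, SZ, WLR, FZ]. Mielke and Reichelt [MR] constructed fronts for (2) with nonnegative kernels, which means $\beta\le0$ in (3). They treated the inhibitory case $\beta>0$ only numerically. The recent papers [GHK, KI] also concern monotone feedback.

**Non-monotone feedback.** For $u_t=u_{xx}-u+\Phi(u(t-\tau,x))$, Alfaro, Ducrot and Giletti [ADG] constructed waves by degree theory. Trofimchuk and Volpert [TV] constructed monotone fronts for one discrete delay and unimodal nonlinearities. They remark that "practically nothing is known about the uniqueness of bistable wavefronts in the non-monotone case". Neither paper proves stability.

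Without diffusion, Smith and Thieme [ST] recovered monotonicity through their exponential ordering. Related ideas apply to the ordinary differential equation for wave profiles [WZo, TPT]. The parabolic version of the ordering [WZh] controls heat-smoothed past values, rather than a local term $u(t-\tau,x)$.

**FitzHugh–Nagumo fronts.** Existence and local stability results are known for small $\varepsilon$ [De, Ya]. There are also results for piecewise linear $\Phi$ [RT] and for a diffusing inhibitor [CC]. I know of no non-perturbative theorem on uniqueness and global stability for (3) with $\beta>0$.

### New results

Let $H(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}\mathbf 1_{t>0}$ be the heat kernel.

**Theorem 1 (maximum principle).** *Let $\kappa\ge0$ be a finite measure on $[0,\infty)$, and let $G$ be the fundamental solution of $\mathcal L=\partial_t-\Delta+\kappa*{}$ on $\mathbb R^d$. Let $r$ solve $r'=-\kappa*r$ for $t>0$, with $r(0)=1$ and $r=0$ for $t<0$. For $d\in\{1,2\}$ the following are equivalent:*

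* *(a) $G\ge0$;*
* *(b) $r\ge0$;*
* *(c) $\int e^{\rho\tau}\kappa(d\tau)\le\rho$ for some $\rho>0$.*

*Under (c), $G\ge e^{-\rho t}H$. For $d\ge3$, $G$ changes sign whenever $\kappa=a\delta_0+b\delta_\tau$ with $b,\tau>0$.*

For (1) we assume the following.

* **(A1)** $f$ is bistable on a compact interval $I$, and each $\nu_j$ has some finite exponential moment.
* **(A2)** There are $b_j\ge0$ and $\rho>0$ such that $\partial_jF\ge-b_j$ on $I^n$ and $\int e^{\rho\tau}\big(\sum_j b_j\nu_j\big)(d\tau)<\rho$.

Assumption (A2) places no restriction on positive feedback. For $F(u,u(t-\tau,x))$ it reads $b_2\tau e^{1+b_1\tau}<1$. For the unimodal equations of [TV], existence of monotone fronts is known on a larger range of delays; the new statements there are (ii) and (iii) below.

**Theorem 2 (Fife–McLeod theorem for non-monotone memory).** *Assume (A1) and (A2).*

*(i) There is a front $(c,U)$ with $U'>0$, and $\operatorname{sign}c=-\operatorname{sign}\int_{u_-}^{u_+}f$.*

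*(ii) There is $\omega>0$ with the following property. Let $u$ be a solution that takes values in $I$ for all large $t$ and satisfies*
$$\limsup_{t\to\infty}\limsup_{x\to-\infty}u<u_m<\liminf_{t\to\infty}\liminf_{x\to+\infty}u.\tag{4}$$
*Then $\sup_x|u(t,x)-U(x-ct+z)|\le Ce^{-\omega t}$ for some $z$ and $C$.*

*(iii) Up to translation, this is the only front with values in $I$. It is Lyapunov stable under uniformly small perturbations of the history.*

*(iv) Assumption (A2) is sharp, up to the case of equality. If $\kappa\ge0$ violates Theorem 1(c), there is a nondecreasing $\Phi\in C^1$ for which $u_t=u_{xx}+\Phi(u)-\kappa*u$ is bistable and has no monotone front.*

Condition (4) is clearly necessary for convergence. It holds if the history converges pointwise, as $x\to\pm\infty$, to the histories of spatially constant solutions $y_\pm(t)$ that tend to $u_\pm$. To see this, apply the lemmas of Fatou and Gronwall to $\limsup_{x\to\pm\infty}|u(t,x)-y_\pm(t)|$.

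For the classical cubic, the restriction to $I$ can be removed.

**Theorem 3 (global convergence for FitzHugh–Nagumo).** *In (3), let $\Phi(u)=u(u-a)(1-u)$ with $0<a<1$ and $0<\beta<(1-a)^2/4$, so that $f$ is bistable with $u_-=0$. Assume*
$$\varepsilon+\Phi'(u_\pm)>2\sqrt{\beta\varepsilon}\quad\text{for both signs.}\tag{5}$$
*Then there is exactly one front up to translation, and it is increasing. Let the initial data be bounded and continuous, with limits at $x=\pm\infty$ in the basins of $(u_\pm,u_\pm)$ for the system without diffusion. Then the solution converges uniformly and exponentially to a translate of the front.*

*The speed $c$ has the same sign as the memoryless speed $c_0=(2u_m-u_+)/\sqrt2$, and $|c|\ge|c_0|$. If $\varepsilon=1$ and $a\ge\frac12$, then (5) holds for every $\beta\in(0,(1-a)^2/4)$.*

Condition (5) says that both stable states are nodes at which $v$ is the fast variable. The last case is the example of [MR, Section 4]. The theorem covers its whole inhibitory range and proves the speed inequality observed there.

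Our last result needs no bound on the slope of the nonlinearity.

**Theorem 4 (existence for every bistable nonlinearity).** *Let $f\in C^2$ be bistable on $\mathbb R$, with $-\int_0^uf\to\infty$ as $|u|\to\infty$.*

*(i) Equation (2) has a front if $\int\tau\,|\mu|(d\tau)<\infty$ and*
$$1+\int\frac{\sin\omega\tau}{\omega}\,\mu(d\tau)>0\quad\text{for all }\omega\neq0.\tag{6}$$

*(ii) System (3) has a front for every such $f$ if and only if $\beta\le\varepsilon$. For $\beta>\varepsilon$ there are counterexamples in which both rest states $u_\pm$ are linearly stable.*

For the two-scale kernels $\sum a_nb_ne^{-\lambda_n\tau}$ of [MR], condition (6) holds whenever $\sum(a_nb_n)^-/\lambda_n^2\le1$. We do not claim uniqueness or stability under (6) alone.

## 2. Proof of Theorem 1

Put $A=\hat\kappa(0)$. Iterating Duhamel's formula gives
$$G=\sum_{j\ge0}(-\kappa)^{*j}*\big(t^jH/j!\big).$$
Hence $\|G(t)\|_{L^1}\le e^{At}$ and $\int G\,dx=r$. For $\lambda>A$, the Fourier–Laplace transform of $G$ is $1/(\lambda+\hat\kappa(\lambda)+|k|^2)$. In particular, (a) implies (b).

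**(c) implies (a).** For $\tau\ge0$ define
$$Q(\tau)=e^{-\rho\tau}\Big(\rho-\int_{[0,\tau]}e^{\rho s}\kappa(ds)\Big)\ge0 .$$
For $\lambda>-\rho$ we have
$$q:=1-\hat Q(\lambda)=\frac{\lambda+\hat\kappa(\lambda)}{\lambda+\rho}.$$
We claim that for $d=2$,
$$\boxed{\;G=\sum_{j\ge0}Q^{*j}*\Big[\frac{e^{-\rho t}}{j!}\Big(\frac{|x|^2}{4t}\Big)^jH\Big]\;}\tag{7}$$
where the convolutions are in time.

All terms are nonnegative. By Tonelli's theorem, the Laplace transform of the right side is
$$\int_0^\infty e^{-(\lambda+\rho)t}\,\frac{e^{-q|x|^2/4t}}{4\pi t}\,dt .$$
If $q>0$, the Fourier transform of this function on $\mathbb R^2$ is
$$\int_0^\infty e^{-(\lambda+\rho)t}\,\frac{e^{-t|k|^2/q}}{q}\,dt=\frac1{(\lambda+\rho)q+|k|^2}=\frac1{\lambda+\hat\kappa(\lambda)+|k|^2}.$$
This proves (7). The term $j=0$ gives $G\ge e^{-\rho t}H$. Integrating over $x_2$ gives the result for $d=1$.

For later use, the same computation with imaginary $k$ gives, for $d=1$,
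$$\iint e^{-\lambda t+\zeta x}G\,dx\,dt=\frac1{\lambda+\hat\kappa(\lambda)-\zeta^2}\quad\text{if }\lambda>-\rho\text{ and }\lambda+\hat\kappa(\lambda)>\zeta^2.\tag{8}$$

**(b) implies (c).** This is a classical argument of oscillation theory; compare [GL]. The case $\kappa=A\delta_0$ is trivial. Otherwise $b:=\kappa([2h,M])>0$ for some $h,M>0$.

The function $r$ is nonincreasing on $[0,\infty)$. It has no zero there, since a first zero $t_0$ would give $0=\int_{t_0}^\infty\kappa*r>0$. For $t>M$ we have $-r'(t)\ge b\,r(t-2h)$. Integrating over $[t,t+h]$ gives $r(t)\ge bh\,r(t-h)$. Therefore
$$\rho:=\liminf_{t\to\infty}\frac{(\kappa*r)(t)}{r(t)}<\infty .$$
Since $\liminf_{t\to\infty} r(t-\tau)/r(t)\ge e^{\rho\tau}$, Fatou's lemma gives (c).

**Dimension $d\ge3$.** For $\kappa=a\delta_0+b\delta_\tau$ and $\tau<t<2\tau$,
$$G(t,x)=e^{-at}H(t,x)-b(t-\tau)e^{-a(t-\tau)}H(t-\tau,x).$$
Thus $G(t,0)\to-\infty$ as $t\downarrow\tau$. ∎

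From now on $d=1$, and $G*\psi$ denotes convolution in space and time.

**Lemma 1.** *Let $\kappa$ satisfy (c), and let $0<\eta<\min(\rho,\hat\kappa(-\eta))$. Suppose $\mathcal Lu=\psi$ for $t>0$, where $\psi$ is bounded on $\mathbb R^2$ and $u$ has bounded history. Then*
$$|u-G*\psi|\le Ce^{-\eta t}\sup_{\{t\le0\}}(|u|+|\psi|)\qquad\text{for }t>0.$$

*Proof.* For $t>0$, Duhamel's formula gives
$$u-G*\psi=G(t)*_xu(0)-G*\big[\mathbf 1_{t\le0}\,\psi+\mathbf 1_{t>0}\,\kappa*(\mathbf 1_{t\le0}u)\big].$$
By (8), $\int e^{\eta t}r\,dt<\infty$. As $r$ is nonincreasing, $r\le Ce^{-\eta t}$. Also $\kappa([t,\infty))\le\rho e^{-\rho t}$, so the bracket is bounded on $\mathbb R^2$ by $Ce^{-\eta t}$ times the supremum in the statement. ∎

## 3. A monotone integral equation

Assume (A1) and (A2), and normalise $(u_-,u_m,u_+)=(0,m,1)$. Put $\nu_0=\delta_0$. Choose $b_0>0$ so small that $\kappa=\sum_{j=0}^nb_j\nu_j$ satisfies (c). Let $\pi:\mathbb R\to I$ be the nearest-point projection, and define
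$$g(z_0,\dots,z_n)=F(z_1,\dots,z_n)+\sum_{j=0}^nb_jz_j,$$
$$N[u]=g(\nu_0*\pi u,\dots,\nu_n*\pi u),\qquad Tu=G*N[u].$$
For functions with values in $I$, equation (1) is $\mathcal Lu=N[u]$.

The operator $T$ commutes with translations, and $Tu(t,\cdot)$ depends only on $u$ at times up to $t$. On $I^{n+1}$ we have $\partial_0g=b_0$ and $0\le\partial_jg\le L$ for some $L$. Put $\Lambda=L\sum_j\nu_j$, with total mass $|\Lambda|$. By Theorem 1,
$$b_0\,G*(\pi v-\pi u)\le Tv-Tu\le G*\Lambda*(v-u)\qquad\text{if }u\le v.\tag{9}$$
On constants $z\in I$, $T$ acts as the strictly increasing map $\phi(z)=z+f(z)/A$.

Fix $\eta\in(0,\rho)$ so small that all $\hat\nu_j(-\eta)$ are finite and
$$\sum_{j=0}^n\partial_jg(z,\dots,z)\,\hat\nu_j(-\eta)<\hat\kappa(-\eta)-\eta\qquad\text{for }z=0,1.\tag{10}$$
This is possible because at $\eta=0$ the inequality reads $A+f'(z)<A$.

If a solution $u$ takes values in $I$ for large $t$, then $\mathcal Lu=N[u]+O(e^{-\eta t})$ for $t>0$. Lemma 1 and the boundedness of $u$ give
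$$|u-Tu|\le Ce^{-\eta t}\quad\text{on }\mathbb R^2.\tag{11}$$

**Lemma 2 (comparison).** *Suppose that $u-v$ is bounded above, that $u\le v$ for $t\le t_0$, and that $u-Tu\le v-Tv$ for $t>t_0$. Then $u\le v$.*

*Proof.* By (9), $w=(u-v)^+$ satisfies $w\le T(v+w)-Tv\le G*\Lambda*w$. For $\lambda>|\Lambda|$, the number $S=\sup e^{-\lambda t}w$ is finite. By (8), $S\le S|\Lambda|/\lambda$, so $S=0$. ∎

## 4. Existence: proof of Theorem 2(i)

Let $\mathcal M$ be the set of nondecreasing functions $\mathbb R\to[0,1]$. Define $T_c:\mathcal M\to\mathcal M$ by $T[V(x-ct)]=(T_cV)(x-ct)$. Explicitly,
$$T_cV=J_c*g\Big(\Big(\int V(\cdot+c\tau)\,\nu_j(d\tau)\Big)_{j=0}^n\Big),\qquad J_c(y)=\int_0^\infty G(s,y+cs)\,ds>0 .$$

The map $c\mapsto J_c$ is continuous into $L^1(\mathbb R)$. So the functions $T_cV$ are equicontinuous for bounded $c$. By dominated convergence, $T_{c_k}V_k\to T_cV$ locally uniformly whenever $c_k\to c$ and $V_k\to V$ almost everywhere in $\mathcal M$.

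For $t\le0$, $V(x-ct)$ is nondecreasing in $c$. Hence $T_cV$ is nondecreasing in $c$. Finally,
$$T_0V=J*\phi(V),\qquad J(y)=\tfrac12\sqrt A\,e^{-\sqrt A|y|}.$$

**Step 1: a truncated problem.** Put $\alpha=m/2$ and $\bar c=2+|\Lambda|/\alpha$. For a continuous nondecreasing $U:[-\ell,\ell]\to[0,1]$, let $\tilde U$ be its extension by $0$ on the left and $1$ on the right. Let $\Pi$ be the projection onto $[-\bar c,\bar c]$. By Schauder's theorem, the map
$$(c,U)\mapsto\big(\Pi(c+\alpha-U(0)),\ T_c\tilde U|_{[-\ell,\ell]}\big)$$
has a fixed point $(c_\ell,U_\ell)$. We claim that $U_\ell(0)=\alpha$.

If $U_\ell(0)<\alpha$, then $c_\ell=\bar c$. Put $V=1-\tilde U_\ell$ and $S=\sup_{\xi\ge0}e^\xi V(\xi)\in[\alpha,\infty)$. Then $V\le(S/\alpha)e^{-\xi}$ on $\mathbb R$. On $[0,\ell]$ we have $V=T_{\bar c}1-T_{\bar c}\tilde U_\ell$. So (9) and (8) give
$$S\le\frac{S|\Lambda|}{\alpha(\bar c-1)}<S,$$
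a contradiction. The case $U_\ell(0)>\alpha$ is symmetric, using $\sup_{\xi\le0}e^{-\xi}\tilde U_\ell$.

Along a sequence $\ell\to\infty$, we get $c_\ell\to c$ and $\tilde U_\ell\to U=T_cU$, with $U$ continuous and $U(0)=m/2$. The limits of $U$ are fixed points of $\phi$. Thus $U(-\infty)=0$ and $U(\infty)\in\{m,1\}$.

**Step 2: $U(\infty)=1$.** We use a form of the counter-propagation idea of [FZ]. For $V\in\mathcal M$,
$$\int\big(V(\xi)-V(\xi-y)\big)\,d\xi=y\,\big(V(\infty)-V(-\infty)\big).$$
Since $J$ is even, $V-J*V$ is integrable with integral zero. Therefore:

(∗) If $V\ge T_0V$ and $f(V)\ge0$, or if both inequalities are reversed, then $f(V)=0$ almost everywhere.

Suppose $U(\infty)=m$. If $c\le0$, then $U\le T_0U$ and $f(U)\le0$. This contradicts (∗), since $U(0)=m/2$.

So $c>0$, and $\tilde U_\ell\ge T_0\tilde U_\ell$ on $[-\ell,\infty)$ for large $\ell$. Let $\xi_\ell=\inf\{\tilde U_\ell\ge(1+m)/2\}$; then $\xi_\ell\to\infty$. By Helly's theorem, a subsequence of $\tilde U_\ell(\cdot+\xi_\ell)$ converges to some $V\in\mathcal M$. It satisfies $V\ge m$ and $V\ge T_0V$. Moreover $V\le(1+m)/2$ for $\xi<0$, and $V\ge(1+m)/2$ for $\xi>0$.

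Hence $V\ge J*V>m$ everywhere, and so $f(V)>0$ for $\xi<0$. This again contradicts (∗).

**Step 3: properties of $U$.** The function $u=U(x-ct)$ solves $\mathcal Lu=N[u]$. So $U$ is a front, and $U''+cU'$ is bounded and continuous. Consequently $U'$ and $U''$ are bounded, and $U'(\pm\infty)=0$. Applying (9) to translates gives $U'\ge b_0J_c*U'>0$.

If $c>0$, then $V=T_0U<U$, and
$$V''=A\big(V-\phi(U)\big)<A\big(V-\phi(V)\big)=-f(V).$$
Multiplying by $V'>0$ and integrating gives $\int_0^1f<0$. For $c<0$ these inequalities are reversed, and for $c=0$ they are equalities. ∎

## 5. Global stability: proof of Theorem 2(ii) and (iii)

We adapt the barriers of [FM] and the squeezing method of Chen [Ch] to the operator $T$. All functions are now written in the variables $(t,\xi)$, where $\xi=x-ct$. Thus $TU=U$.

**Lemma 3 (barriers).** *There are $\gamma,\bar\delta>0$ and $\sigma\ge1$ with the following property. Let $0<\delta\le\bar\delta$ and $q(t)=\delta e^{-\eta(t-t_0)}$. Let $u$ be bounded, with $|u-Tu|\le\gamma q$ for $t>t_0$.*

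* *If $u\le U(\xi+z)+q$ for $t\le t_0$, then $u\le U(\xi+z+2\sigma\delta)+q$ for all $t$.*
* *If $u\ge U(\xi+z)-q$ for $t\le t_0$, then $u\ge U(\xi+z-2\sigma\delta)-q$ for all $t$.*

*Proof.* The linearisation of $T$ at $U$ is
$$T'w=G*\sum_j\partial_jg(\nu_0*U,\dots,\nu_n*U)\,(\nu_j*w).$$
Put $\vartheta(t)=\min(1,\eta|t|)$ and
$$D_1(\xi)=T'[e^{-\eta t}](0,\xi),\qquad D_2(\xi)=T'[\vartheta U'](0,\xi).$$
The function $D_1$ is bounded. By (8) and (10), its limits at $\pm\infty$ are less than $1$. The function $D_2\ge b_0\,(G*(\vartheta U'))(0,\cdot)$ has a positive lower bound on each compact set. We can therefore choose $\gamma>0$ and $\sigma\ge1$ with $D_1-\sigma D_2\le1-2\gamma$.

For $p>0$ let $w_p(t,\xi)=U(\xi-\sigma p\,\vartheta(t))+pe^{-\eta t}$. For each fixed $t\le0$,
$$\frac{\pi w_p-U}{p}\to e^{-\eta t}-\sigma\vartheta U'\qquad(p\to0)$$
uniformly in $\xi$, and the quotient is bounded in modulus by $Ce^{-\eta t}$. Since $\nabla g$ is uniformly continuous on $I^{n+1}$, dominated convergence gives $(Tw_p-U)(0,\cdot)/p\to D_1-\sigma D_2$ uniformly. So there is $\bar\delta>0$ with
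$$Tw_p(0,\xi)\le U(\xi)+(1-\gamma)p\qquad\text{for }0<p\le\bar\delta.\tag{12}$$

We may take $t_0=z=0$. Let $\zeta(t)=0$ for $t\le0$ and $\zeta(t)=\sigma(2\delta-q(t))$ for $t>0$. Put $\bar u=U(\xi+\zeta(t))+q(t)$. For $t>0$ and $s\ge0$,
$$\zeta(t)-\zeta(t-s)\ge\sigma q(t)\,\vartheta(s).$$
Indeed, the left side equals $\sigma q(t)(e^{\eta s}-1)$ if $s<t$, and is at least $\sigma\delta$ if $s\ge t$.

It follows that $\bar u(t-s,\xi)\le w_{q(t)}(-s,\xi+\zeta(t))$. By (12), $\bar u-T\bar u\ge\gamma q$ for $t>0$. Lemma 2 gives $u\le\bar u$, which proves the first claim. The second follows by replacing $p,q,\zeta$ with their negatives. ∎

Now let $u$ be as in (ii). Say that $S(z,h,B)$ holds if, on all of $\mathbb R^2$,
$$U(\xi+z)-Be^{-\eta t}\le u\le U(\xi+z+h)+Be^{-\eta t},\qquad |u-Tu|\le\gamma Be^{-\eta t}.$$

**Step 1: $S(z_0,h_0,B_0)$ holds for some $z_0$ and some $h_0,B_0>0$.** Consider the two numbers
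$$\limsup_{t\to\infty}\ \sup_xu,\qquad \limsup_{t\to\infty}\ \limsup_{x\to-\infty}u .$$
By (11), monotonicity and Fatou's lemma, each is a number $P\in I$ with $P\le\phi(P)$, that is, $f(P)\ge0$. So the first is at most $1$. By (4), the second is at most $0$.

Choose $s\ge0$ with $\bar\delta e^{\eta s}\ge1+\sup|u|$. Take $t_0$ large and $q=\bar\delta e^{-\eta(t-t_0)}$. Then $|u-Tu|\le\gamma q$ by (11).

On the strip $t_0-s\le t\le t_0$ we have $u\le1+\bar\delta/2$. We also have $u\le\bar\delta$ there for all sufficiently negative $\xi$, uniformly in $t$, because $u$ is uniformly continuous for $t\ge1$ by parabolic regularity. Hence $u\le U(\xi+z)+q$ for all $t\le t_0$ if $z$ is large. Lemma 3 gives the upper bound. The lower bound is symmetric.

**Step 2: squeezing.** *There are $\alpha\in(0,1]$ and $C_*\ge2$, depending on $u$ only through $h_0$, such that for $0<h\le h_0$,*
$$S(z,h,B)\ \Longrightarrow\ S\big(z',(1-\tfrac\alpha2)h,\,C_*B\big)\quad\text{for some }z'\in\{z,\ z+\tfrac{\alpha h}2\}.$$

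Let $K=\max U'$. Choose $t_0>2$ with $e^{\eta(t_0-2)}\ge8\sigma K$. Choose $R>h_0$ with $U'\le1/(8\sigma)$ for $|\xi|\ge R-h_0$.

A translation in time multiplies $B$ by an arbitrary positive factor. So we may assume $z=0$ and $B=\alpha_1h$, where the constant $\alpha_1>0$ is fixed below.

On the box $[0,1]\times[-1,1]$ we have $U(\xi+h)-U(\xi)\ge2c_1h$, with $c_1=c_1(h_0)>0$. Therefore one of the inequalities
$$u\ge U(\xi)+c_1h,\qquad u\le U(\xi+h)-c_1h$$
holds on at least half of the box. We treat the first case; the second is symmetric.

Let $v=\max(u,U)$. Then $\pi v\ge U$ everywhere, and $\pi v\ge U+c_1h$ on half of the box. By (9) and the bound $G\ge e^{-\rho t}H$,
$$Tv\ge U+2c_2h\quad\text{on }\Omega=[2,t_0]\times[-R,R],$$
where $c_2>0$ does not depend on $h$ or $\alpha_1$. Since $0\le v-u\le Be^{-\eta t}$, (9) also gives $u\ge Tv-C_1Be^{-\eta t}$ for a fixed $C_1$. Now set
$$\alpha=\min\Big(1,\frac{c_2}K,\frac{\bar\delta}{h_0}\Big),\qquad \alpha_1=\min\Big(\frac{c_2}{C_1},\frac\alpha{8\sigma}\Big),\qquad \delta=\frac{\alpha h}{4\sigma},\qquad q=\delta e^{-\eta(t-t_0)}.$$
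Then $\delta\le\bar\delta$ and $Be^{-\eta t}\le q/2$.

We claim that $u\ge U(\xi+\alpha h)-q$ for $t\le t_0$. On $\Omega$ we have $u\ge U+c_2h\ge U(\xi+\alpha h)$. Elsewhere we combine $u\ge U-q/2$ with
$$U(\xi+\alpha h)-U(\xi)\le\begin{cases}\alpha h/(8\sigma)\le q/2&\text{if }|\xi|\ge R,\ t\le t_0,\\[2pt] K\alpha h\le q/2&\text{if }t\le2.\end{cases}$$
This proves the claim.

Lemma 3 now gives $u\ge U(\xi+\alpha h/2)-q$ for all $t$. Finally, $q=C_*Be^{-\eta t}$ with $C_*=\alpha e^{\eta t_0}/(4\sigma\alpha_1)\ge2$. This proves Step 2.

**Step 3: conclusion.** Iterating Step 2 produces nested intervals of shifts, which shrink to a point $z$. For every $k\ge0$,
$$|u-U(\xi+z)|\le Kh_0(1-\alpha/2)^k+C_*^kB_0e^{-\eta t}.$$
Taking $k=\lfloor\eta t/(2\log C_*)\rfloor$ gives exponential convergence. After finitely many steps $h\le1$, and we can continue with the constants for $h_0=1$. So the rate does not depend on $u$. This proves (ii).

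Any front with values in $I$ satisfies (4). By (ii), it has speed $c$ and is a translate of $U$.

For Lyapunov stability, take a history within $\epsilon$ of $U$, and solve the globally Lipschitz equation $\mathcal Lu=N[u]$. Lemma 1, applied to $u-U$, gives $|u-Tu|\le C\epsilon e^{-\eta t}$ for $t>0$. For small $\epsilon$, Lemma 3 gives $|u-U|\le C'\epsilon$. Thus $u$ stays in $I$ and solves (1). This proves (iii). ∎

## 6. Sharpness: proof of Theorem 2(iv)

Let $\kappa$ violate (c), and put $A=\hat\kappa(0)>0$. For $0<\delta<1$, choose a nondecreasing $\Phi\in C^1$, first convex and then concave, with $\Phi=0$ on $(-\infty,\delta/2]$ and $\Phi=A$ on $[\delta,\infty)$. Then $f=\Phi-Au$ is bistable with stable zeros $0$ and $1$.

Suppose monotone fronts $(c,U)$ exist along a sequence $\delta\to0$, and normalise $U(0)=\delta$. They satisfy
$$U''+cU'=\int U(\xi+c\tau)\,\kappa(d\tau)-\Phi(U).\tag{13}$$
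The right side lies in $[-A,A]$ and is nonpositive for $\xi\ge0$. Hence $0\le U'(\xi)\le U'(0)e^{-c\xi}$ for $\xi\ge0$. After passing to a subsequence, there are three cases.

*Case $c\to+\infty$.* Equation (13) gives $U'(0)\le A/c$. So $1-\delta\le A/c^2$, which is impossible.

*Case $c$ bounded.* Then $U''$ is uniformly bounded. Since $0\le U\le\delta$ on $(-\infty,0]$, we get $U'(0)\to0$. So $U$ and $U'$ tend to $0$ locally uniformly. Integrating (13) over $[0,1]$ gives $0=-A$ in the limit, which is impossible.

*Case $c\to-\infty$.* The functions $y(t)=U(|c|t)$ solve $c^{-2}\ddot y-\dot y=\kappa*y-\Phi(y)$, so $0\le\dot y\le A$. A subsequence converges to a nondecreasing $y$ with $y=0$ for $t\le0$ and $\dot y+\kappa*y=A$ for $t>0$. Thus $y=A\int_0^tr$, and $r\ge0$. This contradicts Theorem 1. ∎

## 7. FitzHugh–Nagumo: proof of Theorem 3

Let $p=\max(-\Phi'(0),-\Phi'(u_+))\ge a$. Since $-\Phi'$ is convex, $\Phi'\ge-p$ on $[0,u_+]$. Put
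$$\kappa=p\,\delta_0+\beta\varepsilon e^{-\varepsilon\tau}d\tau,\qquad \rho=\varepsilon-\sqrt{\beta\varepsilon}.$$
By (5), $\int e^{\rho\tau}\kappa(d\tau)=p+\sqrt{\beta\varepsilon}<\rho$. The inequality is strict, so (A1) and (A2) hold on a small compact neighbourhood $I$ of $[0,u_+]$. We show that every solution eventually takes values in $I$.

Large squares $[-R,R]^2$ are invariant for (3), so solutions are global and bounded. Put
$$M_+=\limsup_{t\to\infty}\,\sup_xu,\qquad M_-=\liminf_{t\to\infty}\,\inf_xu .$$
The equation for $v$ gives $\limsup_{t\to\infty}\sup_xv\le M_+$.

Choose $K>0$ such that $Ku+\Phi(u)$ is increasing on $[-R,R]$. Duhamel's formula for $\partial_t-\partial_x^2+K$ gives $KM_-\ge KM_-+\Phi(M_-)-\beta M_+$. That is,
$$\Phi(M_-)\le\beta M_+.\tag{14}$$
Next, $\mathcal Lu=\psi(u)$, where $\psi(u)=pu+\Phi(u)=Au+f(u)$ and $A=p+\beta$. Theorem 1 and Lemma 1 give
$$\min_{[M_-,M_+]}\psi\le AM_-,\qquad AM_+\le\max_{[M_-,M_+]}\psi.\tag{15}$$

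Suppose $M_+>u_+$. Then $\psi<AM_+$ on $[0,M_+]$, because $\psi$ is nondecreasing on $[0,u_+]$ and $f<0$ beyond $u_+$. If $M_-<0$, then (14) gives $\psi(M_-)\le pM_-+\beta M_+<AM_+$. As $\psi$ is convex on $(-\infty,0]$, we also have $\psi<AM_+$ on $[M_-,0]$. This contradicts (15). Hence $M_+\le u_+$.

Suppose $M_-<0$. We have $\psi(u)>Au$ for $u<0$, and $\psi\ge0$ on $[0,u_+]$. So $\psi>AM_-$ on $[M_-,u_+]$, again contradicting (15). Hence $M_-\ge0$.

Theorem 2 now gives existence, uniqueness among all fronts, and exponential convergence of $u$. Convergence of $v$ follows from its linear equation.

By Theorem 2(i), $c$ and $c_0$ have the same sign. If $c>0$, the profile $V$ of $v$ satisfies $V\ge U$, so
$$U''+cU'+f(U)=\beta(V-U)\ge0 .$$
Thus $U(x-ct)$ is a subsolution of $w_t=w_{xx}+f(w)$. The solution of this equation with initial value $U$ converges uniformly to a front of speed $c_0$ [FM]. Therefore $c\ge c_0$. The case $c<0$ is symmetric.

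Finally, let $\varepsilon=1$ and $a\ge\frac12$. Then $\frac12\le a<u_m<u_+<1$, so
$$-f'(u_+)=u_+(u_+-u_m)<u_+u_m=-f'(0).$$
Hence $p=a$, and (5) is exactly the condition $\beta<(1-a)^2/4$. ∎

## 8. Proof of Theorem 4

### Part (i)

We shoot in the wave speed and use an energy inequality. For (3), an energy structure in the range $\beta\le\varepsilon$ is classical; compare [CS].

Shift $u$ so that $u_-=0$, and put $W(u)=-\int_0^uf$. If $W(u_+)=0$, the heteroclinic solution of $U''+f(U)=0$ is a standing front. Otherwise, after reflecting $u$ and $x$ if necessary, we may assume $W(u_+)<0$. Let $b\in(u_m,u_+)$ and $b'>u_+$ be the two positive zeros of $W$.

Put $M(s)=\mu((s,\infty))\in L^1(0,\infty)$ and $Z=1+\hat M$. Condition (6) says that $\operatorname{Re}Z(i\omega)>0$ for $\omega\ne0$. For $\theta>0$, the function $y(t+\sqrt\theta\,x)$ solves (2) if and only if
$$\theta\ddot y=\dot y-\Phi(y)-\mu*y=\dot y+M*\dot y-f(y).\tag{16}$$

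**Step 1: a continuous family of solutions leaving $0$.** The characteristic function at $0$ is
$$\chi(\lambda)=\theta\lambda^2-\lambda Z(\lambda)+f'(0)=\theta\lambda^2-\lambda+\Phi'(0)+\hat\mu(\lambda).$$
Replace $Z$ by $1+s\hat M$, with $s\in[0,1]$. Along this homotopy the zeros in $\operatorname{Re}\lambda\ge0$ stay bounded. None is imaginary, since $\chi(0)<0$ and $\operatorname{Im}\chi(i\omega)\ne0$ for $\omega\neq0$. So $\chi$ has exactly one zero $\lambda_\theta$ in this half-plane. It is simple, positive and continuous in $\theta$.

By the Paley–Wiener theorem, $1/\chi$ is the Laplace transform of a function $E$ on $[0,\infty)$. For each $s>\lambda_\theta$, both $e^{-st}E$ and $e^{-st}\dot E$ lie in $L^1$ and depend continuously on $\theta$.

Fix $s\in(\lambda_\theta,2\lambda_\theta)$ and consider
$$y=e^{\lambda_\theta t}-E*\big(f(y)-f'(0)y\big).$$
For $t_1$ sufficiently negative, the right side is a contraction on the ball $\sup_{t\le t_1}e^{-st}|y-e^{\lambda_\theta t}|\le1$, locally uniformly in $\theta$. Its fixed point solves (16), and $\dot y=\lambda_\theta e^{\lambda_\theta t}+O(e^{st})$.

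By uniqueness, this solution does not depend on $s$ or $t_1$. Equation (16) is retarded, so the solution continues forward as long as it is bounded. It depends continuously on $\theta$ in $C^1$ up to any finite time in its interval of existence.

**Step 2: energy.** Let $w_t=\dot y\,\mathbf 1_{(-\infty,t)}$. Multiply (16) by $\dot y$ and integrate. Since $M$ is supported in $[0,\infty)$, Plancherel's theorem gives
$$\frac\theta2\dot y(t)^2-W(y(t))=\int_{\mathbb R}w_t\,(w_t+M*w_t)=\frac1{2\pi}\int\operatorname{Re}Z(i\omega)\,|\mathcal Fw_t(\omega)|^2d\omega>0,\tag{17}$$
where $\mathcal F$ is the Fourier transform.

Hence $y$ increases until it crosses $b$, at a finite time $t_b$. Every crossing of $b$ or $b'$ is transversal. Let $\Theta_+$ be the set of $\theta$ for which $y$, after $t_b$, first leaves $(b,b')$ through $b'$. Let $\Theta_-$ be the corresponding set for $b$. These sets are open and disjoint.

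**Step 3: small $\theta$ lie in $\Theta_+$.** Choose $K>0$ with $|\Phi(y)|+\|\mu\|y\le Ky$ on $[0,b']$, where $\|\mu\|$ is the total variation. Let $\theta<1/(4K)$. Then $\chi(2K)<0$, so $\lambda_\theta>2K$, and $\dot y>2Ky$ near $t=-\infty$.

Suppose $\dot y=2Ky$ for a first time while $y\le b'$. Then (16) gives $\ddot y\ge Ky/\theta>2K\dot y$ at that time, which is impossible. So $y$ increases up to $b'$.

**Step 4: large $\theta$ lie in $\Theta_-$.** Let $Y(\xi)=y(t_b+\sqrt\theta\,\xi)$ and $\epsilon=(1+\|M\|_{L^1})/\sqrt\theta$. Then
$$|Y''+f(Y)|(\xi)\le\epsilon\sup_{(-\infty,\xi]}|Y'| .$$
Put $S=\sup_{\xi\le0}Y'$. For $\xi\le0$, integration gives $\frac12Y'^2\le W(Y)+\epsilon Sb$. So as $\theta\to\infty$, $S$ stays bounded and $Y'(0)\to0$.

By Gronwall's lemma, $Y$ converges on a short interval $[0,\xi_1]$ to the solution of $Y''+f(Y)=0$ with $Y(0)=b$ and $Y'(0)=0$. That solution falls below $b$, since $f(b)>0$. So large $\theta$ lie in $\Theta_-$.

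**Step 5: the front.** Since $(0,\infty)$ is connected, some $\theta$ lies in neither set. For this $\theta$ we have $b<y<b'$ for all $t>t_b$. By (16), the first three derivatives of $y$ are bounded. So the last integral in (17) is bounded uniformly in $t$.

Let $\varphi$ be a Schwartz function whose Fourier transform has compact support in $\mathbb R\setminus\{0\}$. Then $\|\varphi*w_t\|_{L^2}$ is bounded in $t$, so $\varphi*\dot y\in L^2$. This function is uniformly continuous, so it tends to $0$.

Consequently, every locally uniform limit of translates $\dot y(\cdot+t_k)$, with $t_k\to\infty$, has Fourier support in $\{0\}$. Such a limit is bounded, hence constant. The constant is zero because $y$ is bounded.

Thus $\dot y\to0$, and then $\ddot y\to0$ and $f(y)\to0$. The only zero of $f$ in $[b,b']$ is $u_+$, so $y\to u_+$. ∎

### Part (ii)

For (3), the left side of (6) is $1-\beta\varepsilon/(\varepsilon^2+\omega^2)$. So part (i) applies when $\beta\le\varepsilon$.

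Let $\beta>\varepsilon$ and $k=(\beta-\varepsilon)/2$. Given $\delta>0$, choose a smooth bistable $f_0$ with zeros $-1,0,1$ such that

* $f_0(u)=-u^3$ for $|u|\ge2$;
* $f_0'(\pm1)<-\beta$;
* $|f_0(\pm1+z)+kz|\le\delta$ for $|z|\le\frac14$.

Let $f=f_0+N\psi$, where $N>0$ and $\psi\ge0$ is a nonzero smooth function supported in $(\frac14,\frac12)$. Then $\Phi'(\pm1)<0$, so both rest states are linearly stable. We choose first $\delta$ and then $N$ so that no front $(c,U)$ exists.

**Fast fronts.** Let $\theta=c^{-2}$. As $t\to\infty$, $U(-ct)$ tends to $1$ or $-1$. Let $z(t)$ be its difference from that limit, and let $t_0$ be the last time at which $|z|=\frac14$. Eliminating $v$ gives, on $[t_0,\infty)$,
$$P_\theta(\partial_t)z=(\partial_t+\varepsilon)e,\qquad |e|\le\delta,$$
where
$$P_\theta(\lambda)=(\theta\lambda^2-\lambda+\beta-k)(\lambda+\varepsilon)-\beta\varepsilon .$$
As $\theta\to0$, two roots of $P_\theta$ tend to the roots of $\lambda^2-k\lambda+k\varepsilon$, which have positive real parts. The third root is asymptotic to $1/\theta$.

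For $\operatorname{Re}\lambda>0$, the operator $\partial_t-\lambda$ has an inverse of norm at most $1/\operatorname{Re}\lambda$ on $L^\infty(t_0,\infty)$. Factoring $P_\theta$ therefore gives $\frac14\le C\delta$ for all $\theta\le\theta_0$. Here $C$ and $\theta_0$ depend only on $\beta$ and $\varepsilon$. Fix $\delta<1/(4C)$. Then every front has $|c|\le\theta_0^{-1/2}$.

**Slow fronts.** From here on, constants do not depend on $N$. The profile satisfies
$$U''+cU'+f(U)=\beta(V-U),\qquad |V|\le\sup|U| .$$
Evaluating at a maximum of $|U|$ shows that $\sup|U|\le\max(2,\sqrt{2\beta})$.

So $w=U'+cU$ has bounded averages over unit intervals, and $|w'+N\psi(U)|\le C$. In particular $w'\le C$. Together with the bounded averages, this gives $|w|\le C$. Hence
$$|U'|\le C,\qquad N\int_\xi^{\xi+1}\psi(U)\le C\quad\text{for all }\xi .$$
The profile passes through a maximum point of $\psi$. Starting the integral there, the bound on $U'$ gives a positive lower bound for it that does not depend on $N$. This is a contradiction for large $N$. ∎
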